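\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}

\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}

\numberwithin{equation}{section}

\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Iso{\operatorname{Iso}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\rank{\operatorname{rank}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SU{\operatorname{SU}}

\renewcommand\gg{\mathfrak{g}}
\newcommand\ga{\mathfrak{a}}
\newcommand\gb{\mathfrak{b}}
\newcommand\gc{\mathfrak{c}}
\newcommand\gh{\mathfrak{h}}
\newcommand\gi{\mathfrak{i}}
\newcommand\gk{\mathfrak{k}}
\newcommand\gm{\mathfrak{m}}
\newcommand\gp{\mathfrak{p}}
\newcommand\gs{\mathfrak{s}}
\newcommand\gt{\mathfrak{t}}
\newcommand\gu{\mathfrak{u}}
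\newcommand\bbc{\mathbb{C}}
\newcommand\bbr{\mathbb{R}}
\newcommand\bbv{\mathbb{V}}
\newcommand\cd{\mathscr{D}}

\begin{document}

\title[The closure of the leaves of symmetry]{A note on the closure of
  the leaves of symmetry of a homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the leaves of symmetry of a compact homogeneous space
need not be closed. This answers a question of Cidre-D\'iaz, Olmos and
Rodr\'iguez-V\'azquez. Namely, if $G$ is a compact simple Lie group
and $H$ is a closed connected subgroup, then $G/H$ has an invariant
metric with non-closed leaves if and only if $N(H)/H$ has rank at
least two. Moreover, every non-trivial connected abelian Lie subgroup
of $G$, closed or not, is a leaf of symmetry of some left-invariant
metric. We also prove that in any homogeneous space, compact or not,
the closure of a leaf is a totally geodesic symmetric submanifold.
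Finally, we give sharp bounds for the codimension of a leaf in its
closure. In particular, the least dimension of a simply connected
example is six.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

In the symmetric spaces of \'Elie Cartan, the parallel transport along
any geodesic is realized by a one-parameter group of isometries. In a
general homogeneous space this only happens in certain directions.
Olmos, Reggiani and Tamaru \cite{ORT} proved that these directions are
tangent to an invariant foliation, whose leaves are totally geodesic
symmetric spaces. They are called the \emph{leaves of symmetry}, and
their dimension is the \emph{index of symmetry}.

The leaves have been determined for compact naturally reductive spaces
\cite{ORT}, for K\"ahler flag manifolds \cite{podesta}, for compact
spaces in which they have small codimension \cite{BOR}, and for the
homogeneous metrics on compact rank one symmetric spaces \cite{COR}.
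When they are closed, they are the fibres of a homogeneous fibration,
and then one can study them by means of intermediate subgroups.

In \cite{COR}, Cidre-D\'iaz, Olmos and Rodr\'iguez-V\'azquez proved
that the leaves are closed for compact homogeneous spaces with two
inequivalent irreducible isotropy summands. They pointed out, in
\cite[Section~2.2]{COR}, that it is an open question whether there is
any homogeneous space with non-closed leaves of symmetry, even a
compact one.

We answer this question by showing that such spaces exist. In
Theorem~\ref{existence} we determine all the quotients of a compact
simple Lie group by a closed connected subgroup that carry an
invariant metric with non-closed leaves. Among them are all the compact
simple Lie groups of rank at least two.

The examples are torus bundles. We start from the fact that an
invariant Killing field can sometimes be turned into a transvection by
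adding an element of the isotropy algebra. This is the mechanism behind
the results of \cite{ORT} on naturally reductive spaces and of
\cite{COR} on circle bundles. We arrange that it works along a
prescribed subspace of the fibre, possibly irrational. The main point
is then to rule out any other transvection tangent to the fibre, and
this is done without computing the full isometry group.

In Section~\ref{sec:closure} we describe the closure of a leaf in an
arbitrary homogeneous space. It is again totally geodesic and
symmetric, and it differs from the leaf only in the flat factor. So,
there is always a homogeneous fibration attached to the leaves of
symmetry. We also obtain topological obstructions to the existence of
non-closed leaves, and our examples show that they are sharp.

\subsection{Transvections and leaves of symmetry}

Let $M$ be a connected homogeneous Riemannian manifold. We write
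$I = \Iso(M)^o$ for the connected component of the isometry group, and
we identify its Lie algebra $\gi$ with the space of Killing fields. The
isotropy group $I_p$ at a point $p$ is compact. A Killing field $X$ is
a \emph{transvection} at $p$ if $(\nabla X)_p = 0$. We put
$$\gp = \{X \in \gi : (\nabla X)_p = 0\}, \qquad \gk = [\gp, \gp],
\qquad \gs_p = \{X_p : X \in \gp\}.$$
The $I$-invariant distribution $p \mapsto \gs_p$ is the
\emph{distribution of symmetry}. We will use the following known facts.

\begin{teo}[see \cite{ORT, BOR}]\label{known}
With the above notation, the following hold.
\begin{enumerate}
\item If $X \in \gp$ has flow $\varphi_t$, then $\varphi_t(p)$ is a
  geodesic and $(d\varphi_t)_p$ is the parallel transport along it.
\item The elements of $\gk$ vanish at $p$, and $\gg^p = \gk \oplus \gp$
  is a subalgebra of $\gi$.
\item The distribution of symmetry is integrable. Its leaf $L$ through
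  $p$ is the orbit $G^p \cdot p$ of the connected subgroup $G^p$ of $I$
  with Lie algebra $\gg^p$, and it is a totally geodesic symmetric
  submanifold.
\item $M$ is a symmetric space if and only if $\gs_p = T_pM$.
\end{enumerate}
\end{teo}

We will also need a topological invariant. Let $U$ be a maximal compact
subgroup of $I$ which contains $I_p$. Since $I/U$ is contractible, $M$
has the homotopy type of $U/I_p$. We put
$$\rho(M) = \rank U - \rank I_p.$$
By the homotopy sequence of $U \to U/I_p$, this number equals
$\sum_i (-1)^{i+1} \rank \pi_i(M)$, where the rank of $\pi_1(M)$ is
that of an abelian subgroup of finite index (see \cite{onishchik}).
Hence $\rho(M)$ depends only on the homotopy type of $M$. If $M$ is
compact, it can be computed in the same way from any compact connected
Lie group which acts transitively.

\section{Homogeneous spaces with non-closed leaves}

In this section we construct the examples. By a compact simple Lie
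group we mean a compact connected Lie group with simple Lie algebra.

\begin{teo}\label{existence}
Let $G$ be a compact simple Lie group.
\begin{enumerate}
\item Let $H$ be a closed connected subgroup of $G$, let $N(H)$ be its
  normalizer and let $r$ be the rank of $N(H)/H$. Then $G/H$ admits a
  $G$-invariant metric whose leaves of symmetry are not closed if and
  only if $r \geq 2$. In this case, the largest possible codimension of
  a leaf in its closure is $r - 1$.
\item Let $A$ be a non-trivial connected abelian Lie subgroup of $G$,
  not necessarily closed. Then there is a left-invariant metric on $G$
  whose leaves of symmetry are the left cosets of $A$.
\end{enumerate}
\end{teo}

For instance, $\SU(3)$ has a left-invariant metric with index of
symmetry one whose leaves are dense in the cosets of a maximal torus.

We begin by defining the metrics. Let $M = G/H$ and $o = eH$, and
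assume that $r \geq 1$. Let $Q$ be the negative of the Killing form of
$\gg$, and identify $T_oM$ with $\gm = \gh^\perp$. The vectors of $\gm$
which commute with $\gh$ form a subalgebra, isomorphic to the Lie
algebra of $N(H)/H$. Let $\gt$ be a maximal abelian subalgebra of it,
so that $\dim \gt = r$. Then $K = H \exp \gt$ is a closed subgroup,
$K/H$ is a torus, and $\gt$ is the set of fixed vectors of $\Ad(K)$ in
$\gm$.

Consider the weight space decomposition
$$\gg^\bbc = \gg_0 \oplus \bigoplus_{\mu \in \Phi} \gg_\mu, \qquad
[\xi, u] = i\mu(\xi)u \quad (\xi \in \gt,\ u \in \gg_\mu),$$
where $\Phi \subset \gt^*$ is the set of non-zero weights. It spans
$\gt^*$, because $\gg$ has no centre. Since $\gh \subset \gg_0$, we have
the $Q$-orthogonal and $\Ad(K)$-invariant decomposition
$$\gm = \gt \oplus \gm_0 \oplus \gm_1, \qquad
(\gh \oplus \gt \oplus \gm_0)^\bbc = \gg_0, \qquad
\gm_1^\bbc = \bigoplus_{\mu \in \Phi} \gg_\mu.$$

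Let $\ga$ be any non-zero subspace of $\gt$, of dimension $k$. Choose
$\mu_1, \ldots, \mu_{r-k} \in \Phi$ whose $Q$-dual vectors span a
complement of $\ga$ in $\gt$, and put
$$\gb = \{\xi \in \gt : \mu_1(\xi) = \cdots = \mu_{r-k}(\xi) = 0\}.$$
Then $\dim \gb = k$ and $\gt = \ga \oplus \gb^\perp$. Choose an inner
product on $\gt$ for which $\ga$ and $\gb^\perp$ are orthogonal, and
write it as $Q(P_0\,\cdot, \cdot)$. Then $P_0 \ga = \gb$. For
$\tau > 0$, define an operator $P$ on $\gm$ by
\begin{equation}\label{eq:metric}
P|_\gt = \tau P_0, \qquad P|_{\gm_0} = 1, \qquad
P|_{\gg_\mu} = p_\mu =
\begin{cases}
1 & \text{if } \mu|_\gb \neq 0, \\
2 & \text{if } \mu|_\gb = 0.
\end{cases}
\end{equation}
The inner product $\langle \cdot, \cdot \rangle = Q(P\,\cdot, \cdot)$ is
$\Ad(K)$-invariant. So, it defines a $G$-invariant metric on $M$ for
which the right action of the torus $K/H$ is isometric.

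For $Y \in \gt$, let $\hat Y$ be the $G$-invariant Killing field with
flow $gH \mapsto g\exp(tY)H$. If $\theta$ is its dual $1$-form, then
for $u, v \in \gm$
$$2\langle \nabla_u \hat Y, v \rangle = d\theta_o(u, v)
= -Q(PY, [u, v]) = -Q([PY, u], v).$$
That is,
\begin{equation}\label{eq:nabla}
(\nabla \hat Y)_o = -\tfrac12 E_{PY}, \qquad \text{where }
E_\xi = P^{-1} \circ \ad_\xi|_\gm \quad (\xi \in \gt).
\end{equation}
The operator $E_\xi$ vanishes on $\gt \oplus \gm_0$ and it acts on
$\gg_\mu$ as the scalar $i\mu(\xi)/p_\mu$. In particular, the fibres of
the Riemannian submersion $M \to G/K$ are totally geodesic flat tori.

The proof of Theorem~\ref{existence} rests on the next two lemmas.

\begin{lema}\label{central}
If $\tau$ is large enough, then every field $\hat Y$, $Y \in \gt$, is
invariant under $I = \Iso(M)^o$.
\end{lema}

\begin{proof}
The Ricci operator at $o$ commutes with $\Ad(K)$, and so it preserves
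$\gt$ and $\gm_0 \oplus \gm_1$. Since $\hat Y$ is a Killing field of
constant length, Bochner's formula and (\ref{eq:nabla}) give
$$\Ric(Y, Y) = \|\nabla \hat Y\|^2
= \frac{\tau^2}{4} \sum_{\mu \in \Phi}
\frac{\mu(P_0Y)^2}{p_\mu^2} \dim_\bbc \gg_\mu
\geq c\,\tau \langle Y, Y \rangle,$$
where $c > 0$ does not depend on $\tau$. The fibres are totally
geodesic, so by O'Neill's formula \cite[9.36]{besse} the Ricci
curvature in a horizontal direction is at most the corresponding Ricci
curvature of $G/K$. The metric of $G/K$ does not depend on $\tau$.
Hence, for large $\tau$, the vertical space is the sum of the
eigenspaces of the $r$ largest Ricci eigenvalues, and these are
strictly larger than the other ones. Therefore every isometry permutes
the fibres.

Let $\Gamma = \{Y \in \gt : \exp Y \in H\}$, which is a lattice in
$\gt$. For $x \in M$, the vectors $\hat Y_x$ with $Y \in \Gamma$ are
exactly the initial velocities of the geodesics of the fibre which
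return to $x$ at time $1$. So, given $Y \in \Gamma$, $\varphi \in I$
and $x \in M$, there is $Y' \in \Gamma$ with
$d\varphi(\hat Y_x) = \hat Y'_{\varphi(x)}$. The element $Y'$ depends
continuously on $(\varphi, x)$, and $I \times M$ is connected. Thus
$Y' = Y$. Since $\Gamma$ spans $\gt$, the lemma follows.
\end{proof}

\begin{lema}\label{distribution}
If $\tau$ is as in Lemma~\ref{central}, then
$\gs_o \subset \gt \oplus \gm_0$ and $\gs_o \cap \gt = \ga$.
\end{lema}

\begin{proof}
Let $W$ be a transvection at $o$. By Lemma~\ref{central}, $W$ commutes
with $\hat Y$ for all $Y \in \gt$. So
$(\nabla_W \hat Y)_o = (\nabla_{\hat Y} W)_o = 0$, and
(\ref{eq:nabla}) implies that $W_o \in \gt \oplus \gm_0$.

Let $Y \in \ga$ and $\xi = PY$. Then $\xi \in \gb$, and so
$\mu(\xi) = 0$ whenever $p_\mu = 2$. Hence $E_\xi = \ad_\xi|_\gm$. The
isometries $gH \mapsto \exp(t\xi)g\exp(-t\xi)H$ fix $o$, and the
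Killing field $Z$ that they generate satisfies $Z_o = 0$ and
$(\nabla Z)_o = \ad_\xi|_\gm$. By (\ref{eq:nabla}),
$\hat Y + \frac12 Z$ is a transvection at $o$ with value $Y$. This
shows that $\ga \subset \gs_o$.

Conversely, let $Y \in \gs_o \cap \gt$, let $\xi = PY$, and let $W$ be
the transvection with $W_o = Y$. The Killing field $2(W - \hat Y)$
vanishes at $o$ and has covariant derivative $E_\xi$ there. So, the
operators $e^{tE_\xi}$ are the differentials of elements of $I_o$, and
they preserve the value at $o$ of every $I$-invariant tensor. We will
apply this to some components of the Lie bracket.

For $\mu \in \Phi$, let $\cd_\mu$ be the $G$-invariant complex
distribution with $\cd_\mu(o) = \gg_\mu$, and let $\cd_0$ be the one
defined by $(\gt \oplus \gm_0)^\bbc$. Proportional weights have the
same $p_\mu$, so the functionals $\mu/p_\mu$ are non-zero and pairwise
distinct. By (\ref{eq:nabla}), the distributions $\cd_0, \cd_\mu$ are
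the joint eigenbundles of the tensors $\nabla \hat Y'$, $Y' \in \gt$.
By Lemma~\ref{central} they are $I$-invariant.

Suppose that $\mu$, $\nu$ and $\mu + \nu$ belong to $\Phi$. The
$\cd_{\mu+\nu}$-component of the bracket of a section of $\cd_\mu$ and
a section of $\cd_\nu$ is tensorial, because $\mu + \nu$ is different
from $\mu$ and $\nu$. Thus we get an $I$-invariant tensor. Its value at
$o$ is the bracket $\gg_\mu \times \gg_\nu \to \gg_{\mu+\nu}$ of
$\gg^\bbc$, as one sees from the Maurer--Cartan equation along a local
section of $G \to G/H$ tangent to $\gm$. Therefore
\begin{equation}\label{eq:derivation}
E_\xi[u, v] = [E_\xi u, v] + [u, E_\xi v], \qquad
u \in \gg_\mu,\ v \in \gg_\nu.
\end{equation}
Extend $E_\xi$ by zero on $\gh$. Then (\ref{eq:derivation}) also holds
if one of $\mu$, $\nu$, $\mu + \nu$ is zero, since $E_\xi$ vanishes on
$\gg_0$ and $p_{-\mu} = p_\mu$. It holds trivially if $\mu + \nu$ is
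not a weight. So $E_\xi$ is a derivation of $\gg^\bbc$.

The derivation $E_\xi - \ad_\xi$ vanishes on the sum of the spaces
$\gg_\mu$ with $\mu|_\gb \neq 0$. This sum is non-zero, it is
complementary to the centralizer of $\gb$, and it is normalized by this
centralizer. Hence it generates a non-zero ideal, which is all of
$\gg^\bbc$. We conclude that $E_\xi = \ad_\xi$. Since $p_{\mu_j} = 2$,
this gives $\mu_j(\xi) = 0$ for all $j$. So $\xi \in \gb$, that is,
$Y \in \ga$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
We first prove the second part. Take $H = \{e\}$, let $\ga$ be the Lie
algebra of $A$, and let $\gt$ be a maximal abelian subalgebra of $\gg$
which contains $\ga$. In this case $\gm_0 = 0$, and so
Lemma~\ref{distribution} says that $\gs_e = \ga$. The distribution of
symmetry is left-invariant. Hence its leaves are the left cosets of
$A$.

Let now $H$ be arbitrary and $r \geq 2$. Choose $Y \in \gt$ which
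generates a dense one-parameter subgroup of the torus $K/H$, and take
$\ga = \bbr Y$. By Lemma~\ref{distribution}, the invariant field
$\hat Y$ is tangent to the distribution of symmetry. So, the leaf $L$
through $o$ contains the curve $\exp(tY) \cdot o$, and its closure
$\bar L$ contains the torus $K \cdot o$. As we will see in
Theorem~\ref{closure} below, $\bar L$ is an embedded submanifold. Its
tangent space at $o$ contains $\gs_o + \gt$, while $\gs_o \cap \gt$ has
dimension one. Thus $L$ has codimension at least $r - 1$ in $\bar L$,
and in particular it is not closed.

Finally, consider any $G$-invariant metric on $M$ such that $L$ is not
closed, and let $d$ be the codimension of $L$ in $\bar L$. By
Theorem~\ref{closure} we have $d \geq 1$, and there is a torus
$T \subset I$ which commutes with $(I_o)^o$ and satisfies
$\dim T \cdot o \geq d + 1$. Let $F$ be the connected component through
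$o$ of the fixed set of $H$. It is the identity component of $N(H)/H$,
so $\rho(F) = r$. Let $J$ be the connected component of the centralizer
of $H$ in $I$. It is a compact group which acts transitively on $F$,
because the connected centralizer of $H$ in $G$ does. Since $H$ is
connected, $T$ lies in $J$. Moreover, $T$ commutes with a maximal torus
of $J_o$. Therefore
$$d + 1 \leq \dim T \cdot o \leq \rank J - \rank J_o = \rho(F) = r.$$
Hence $r \geq 2$ and $d \leq r - 1$, and the theorem is proved.
\end{proof}

There are also examples on products of $3$-spheres, which will show
that the dimension bound of the next section is sharp. They are
perturbations of a product of metrics on $\SU(2)$ with index of
symmetry one, of the kind studied in \cite{BOR}.

\begin{prop}\label{spheres}
For every $l \geq 2$, the group $\SU(2)^l$ has a left-invariant metric
with index of symmetry one whose leaf of symmetry through $e$ is dense
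in a maximal torus.
\end{prop}

\begin{proof}
Let $h_i, e_i, f_i$ be a basis of the $i$-th factor of the Lie algebra
with $[h_i, e_i] = f_i$, $[e_i, f_i] = h_i$ and $[f_i, h_i] = e_i$. Let
$Q$ be the bi-invariant metric for which all these vectors are
orthonormal, and let $\gt$ be the span of $h_1, \ldots, h_l$. Choose
$X \in \gt$ with rationally independent coordinates, and let $\Pi$ be
the orthogonal projection of $\gt$ onto the complement of $X$. Consider
the left-invariant metric $Q(P\,\cdot, \cdot)$, where
$$Pe_i = e_i, \qquad Pf_i = 2f_i, \qquad
P|_\gt = 3 + \varepsilon \Pi, \qquad \varepsilon \geq 0.$$

By a theorem of Ochiai and Takahashi \cite{OT}, the connected isometry
group of a left-invariant metric on a compact simple Lie group lies in
the group generated by the left and right translations. For the metric
on $\SU(2)$ with eigenvalues $3, 1, 2$, only finitely many right
translations are isometries. So, for $\varepsilon = 0$, all the Killing
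fields of the Riemannian product $\SU(2)^l$ are right-invariant. On a
compact manifold the Killing fields form the kernel of an elliptic
operator which depends continuously on the metric, and hence the
dimension of this kernel is upper semicontinuous. Thus, for small
$\varepsilon > 0$, all the Killing fields are still right-invariant. We
fix such an $\varepsilon$.

Let $Y^*$ be the right-invariant field with value $Y$ at $e$. Koszul's
formula gives
\begin{equation}\label{eq:right}
2P \circ (\nabla Y^*)_e = P \circ \ad_Y + \ad_Y \circ P - \ad_{PY}.
\end{equation}
Assume that $Y^*$ is a transvection at $e$. Apply (\ref{eq:right}) to
$h_j$ and take the component in the plane spanned by $e_i$ and $f_i$,
where $i \neq j$. We get $Q(Ph_j, h_i)\,[Y, h_i] = 0$. No coordinate of
$X$ vanishes, so $Q(Ph_j, h_i) \neq 0$. Hence $Y$ commutes with every
$h_i$, that is, $Y \in \gt$.

For $Y \in \gt$, the right hand side of (\ref{eq:right}) equals
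$\ad_{3Y - PY} = -\varepsilon \ad_{\Pi Y}$. Therefore $\gs_e = \bbr X$,
and the leaf through $e$ is $\exp(\bbr X)$, which is dense in
$\exp \gt$.
\end{proof}

\begin{nota}
The metrics (\ref{eq:metric}), with $\tau$ as in Lemma~\ref{central},
are locally irreducible. Indeed, $M$ has finite fundamental group, so
we may pass to the universal cover. Suppose that it splits as
$M_1 \times M_2$. Both factors are compact, so they are preserved by
the connected isometry group, and $\gt = \gt_1 \oplus \gt_2$ with
$\gt_j$ tangent to $M_j$. If $Y_j \in \gt_j$ and $\xi_j = PY_j$, then
$\hat Y_j$ is tangent to $M_j$, and (\ref{eq:nabla}) gives
$\ad_{\xi_2} \circ \ad_{\xi_1} = 0$. If $\xi_1 \neq 0$, the image of
$\ad_{\xi_1}$ generates $\gg$, and so $\xi_2 = 0$. Thus we may assume
that $\gt$ is tangent to $M_1$. By (\ref{eq:nabla}), so is $\gm_1$.
Then the subalgebra $\gh \oplus T_oM_1$ contains $\gm_1$, which
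generates $\gg$. Hence $M_2$ is a point.
\end{nota}

\begin{nota}
One gets non-compact simply connected examples by taking the Riemannian
product of a compact simply connected one with a symmetric space $S$ of
the non-compact type. The leaves of the product are $L \times S$.
\end{nota}

\section{The closure of a leaf of symmetry}\label{sec:closure}

From now on $M$ is an arbitrary connected homogeneous Riemannian
manifold, and we use the notation of Theorem~\ref{known}. This section
does not depend on the results of the previous one, which only serve to
show that the bounds are attained.

\begin{teo}\label{closure}
Let $L$ be the leaf of symmetry of $M$ through $p$. Write its universal
cover as $\bbr^k \times S$, where $S$ has no Euclidean factor.
\begin{enumerate}
\item The closure $\bar L$ is an embedded, totally geodesic and
  globally symmetric submanifold. Its universal cover is
  $\bbr^{k+d} \times S$, where $d = \dim \bar L - \dim L$. The closures
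  of the leaves are the fibres of an $I$-equivariant fibration of $M$.
\item If $L$ is not closed, then $d \geq 1$, and there is a torus
  $T \subset I$ which commutes with $(I_p)^o$ and satisfies
  $\dim T \cdot p \geq d + 1$.
\item If $L$ is not closed, then $\rho(M) \geq d + 1$. If, in addition,
  $M$ is simply connected, then $\dim M \geq 3(d + 1)$.
\end{enumerate}
\end{teo}

Both inequalities in the last part are sharp for every $d \geq 1$, by
Proposition~\ref{spheres} with $l = d + 1$.

We first look at the algebra $\gg^p$. The Killing form $B$ of $\gi$ is
negative definite on the isotropy algebra, since $I_p$ is compact and
$I$ acts transitively and effectively. Suppose that $Z \in \gg^p$
vanishes on $L$. Then $Z \in \gk$. For $X \in \gp$, the transvection
$[Z, X]$ vanishes at $p$, and so it is zero. Hence
$B(Z, [X, X']) = B([Z, X], X') = 0$ for all $X, X' \in \gp$. In
particular $B(Z, Z) = 0$, and $Z = 0$. So $\gg^p$ is isomorphic to the
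transvection algebra of $\bbr^k \times S$. That is,
$$\gg^p = \gp_0 \oplus \gg_1, \qquad \gg_1 = \gk \oplus \gp_1,$$
where $\gp_0 \subset \gp$ is central and corresponds to $\bbr^k$, and
$\gg_1$ is semisimple and corresponds to $S$.

Let $\bar G$ be the closure of $G^p$ in $I$ and let $\bar\gg$ be its
Lie algebra. A connected Lie subgroup and its closure have the same
derived algebra \cite[Chapter~XVI]{hochschild}. So
$[\bar\gg, \bar\gg] = \gg_1$, and therefore
\begin{equation}\label{eq:centre}
\bar\gg = \gc \oplus \gg_1,
\end{equation}
where $\gc$ is the centre of $\bar\gg$ and $\gp_0 \subset \gc$. Since
$\bar G$ acts properly, the orbit $\bar G \cdot p$ is a closed embedded
submanifold, and it coincides with $\bar L$.

The elements of $\gc$ need not be transvections of $M$. However, we
have the following.

\begin{lema}\label{parallel}
If $Y, Y' \in \gc$, then $(\nabla_Y Y')_p = 0$.
\end{lema}

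\begin{proof}
For $Y \in \gc$, define $\lambda_Y \in \gi^*$ by
$\lambda_Y(W) = \langle W, Y \rangle_p$. We let $\gi$ act on $\gi^*$ by
the coadjoint representation. If $X \in \bar\gg$, then $X$ is a Killing
field which commutes with $Y$, and so
\begin{equation}\label{eq:derivative}
X\langle W, Y \rangle = \langle [X, W], Y \rangle, \qquad W \in \gi.
\end{equation}
The fields in $\gk$ vanish at $p$. Hence $\gk \cdot \lambda_Y = 0$.

Let $X \in \gp$ and let $\gamma$ be its integral curve through $p$,
which is a geodesic. The field $Y$ is invariant under the flow of $X$,
so it is parallel along $\gamma$ by Theorem~\ref{known}. Both $W$ and
$Y$ are Jacobi fields along $\gamma$, and the Jacobi operator is
symmetric. Thus
$$\langle W, Y \rangle'' = \langle W'', Y \rangle
= \langle W, Y'' \rangle = 0.$$
By (\ref{eq:derivative}), this says that
$X \cdot X \cdot \lambda_Y = 0$. Polarizing, and using that
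$[\gp, \gp] = \gk$ annihilates $\lambda_Y$, we obtain
$$X \cdot X' \cdot \lambda_Y = 0 \qquad
\text{for all } X, X' \in \gp.$$

Let $\bbv \subset \gi^*$ be the span of all the functionals $\lambda_Y$
and $X \cdot \lambda_Y$, with $Y \in \gc$ and $X \in \gp$. Then $\gp$
preserves $\bbv$, and the product of any two elements of $\gp$ is zero
on $\bbv$. So $\gk$ acts trivially on $\bbv$, and the image of $G^p$ in
$\GL(\bbv)$ is the abelian group $\{1 + X|_\bbv : X \in \gp\}$. This
group is closed. Therefore $\bar G$ preserves $\bbv$ and has the same
image as $G^p$. As the semisimple algebra $\gg_1$ acts trivially on
$\bbv$, every element of $\gc$ acts on $\bbv$ in the same way as some
element of $\gp_0$. That is,
$$\gc = \gp_0 + \gc_0, \qquad \text{where }
\gc_0 = \{Y \in \gc : Y \cdot \bbv = 0\}.$$

Since $\gc$ is abelian, $(\nabla_Y Y')_p$ is symmetric in
$Y, Y' \in \gc$, and it vanishes if one of them belongs to $\gp_0$. So
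we may assume that $Y, Y' \in \gc_0$. Then, for every $W \in \gi$, we
have at $p$
$$-2\langle \nabla_Y Y', W \rangle = W\langle Y, Y' \rangle
= \lambda_{Y'}([W, Y]) + \lambda_Y([W, Y']) = 0.$$
The vectors $W_p$ fill $T_pM$, because $M$ is homogeneous. This proves
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closure}]
By (\ref{eq:centre}), $T_p\bar L$ consists of the values at $p$ of the
fields in $\gc \oplus \gp_1$. For any two such fields $Y, Y'$ we have
$(\nabla_Y Y')_p = 0$. In fact, this is clear if $Y' \in \gp_1$. If
$Y' \in \gc$ and $Y \in \gp_1$, it follows from $[Y, Y'] = 0$. The
remaining case is Lemma~\ref{parallel}.

Hence the second fundamental form of $\bar L$ vanishes at $p$, and so
everywhere, because $\bar L$ is an orbit. Moreover, the fields in
$\gc \oplus \gp_1$ restrict to transvections of $\bar L$ at $p$. By
Theorem~\ref{known}, $\bar L$ is a symmetric space. The fields in $\gc$
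are $\bar G$-invariant, and so they are parallel on $\bar L$. Thus they
are tangent to the Euclidean factor. The values of $\gp_1$ at $p$ lie
in the span of the values of the curvature tensor, and so they are
orthogonal to this factor. It follows that the universal cover of
$\bar L$ is $\bbr^m \times S$, with $m = k + d$, and that $\gc$ induces
all the translations of $\bbr^m$.

The compact group $I_p$ preserves $\gp$, and so it normalizes $G^p$ and
$\bar G$. Hence $I_p\bar G$ is a closed subgroup of $I$, whose orbit
through $p$ is $\bar L$. The closures of the leaves are then the fibres
of $M = I/I_p \to I/I_p\bar G$. This proves the first part.

Let $\Gamma$ be the deck group of $\bbr^m \times S \to \bar L$. It
commutes with the lifts of the fields in $\bar\gg$. So
$\Gamma \subset \bbr^m \times \Delta$, where $\bbr^m$ acts by
translations and $\Delta$ is the centralizer of $\Iso(S)^o$ in
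$\Iso(S)$. The group $\Delta$ is finite and acts freely on $S$. Thus
the projection $\Lambda'$ of $\Gamma$ to $\bbr^m$ is discrete, and it
contains $\Lambda = \Gamma \cap \bbr^m$ with finite index.

The preimage of $L$ is $(\bbr^k + \Lambda') \times S$, and it is dense
in $\bbr^m \times S$. Assume that $L$ is not closed. Then $d \geq 1$,
and $\Lambda'$ has dense image in $\bbr^m/\bbr^k \simeq \bbr^d$. A
subgroup of $\bbr^d$ with at most $d$ generators is not dense. Hence
$$l := \rank \Lambda \geq d + 1.$$

Let $C$ be the connected component of the centre of $\bar G$ and let
$T$ be its maximal torus. The group $C/C_p$ is isomorphic to
$\bbr^m/\Lambda$, and $C_p$ is compact. So $T$ projects onto the
maximal torus of $\bbr^m/\Lambda$, and $\dim T \cdot p = l$. The group
$I_p$ normalizes $\bar G$, and hence also $T$. Since the automorphism
group of a torus is discrete, $(I_p)^o$ commutes with $T$. This proves
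the second part.

The group $I_pT$ is compact, so we may assume that it is contained in
the maximal compact subgroup $U$. Together with a maximal torus of
$I_p$, the torus $T$ generates a torus of dimension $\rank I_p + l$.
Therefore $\rho(M) \geq l \geq d + 1$.

Finally, assume that $M$ is simply connected. Let $\gu$ and $\gh$ be
the Lie algebras of $U$ and $I_p$, and fix an $\Ad(U)$-invariant inner
product on $\gu$. As $U/I_p$ is simply connected, we have
$\gu = \gh + [\gu, \gu]$. Let $\gt'$ be the orthogonal complement of
$\gh$ in the sum of $\gh$ and the Lie algebra of $T$. It is an abelian
subalgebra of dimension $l$ which commutes with $\gh$. An element of
$\gt'$ which acts trivially on $(\gh \oplus \gt')^\perp$ is central in
$\gu$. Then it is orthogonal to both $[\gu, \gu]$ and $\gh$, and so it
is zero. Thus $\gt'$ acts faithfully on $(\gh \oplus \gt')^\perp$ by
commuting skew-symmetric maps, and this space has dimension at least
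$2l$. We conclude that
\[
\dim M \geq \dim U/I_p \geq 3l \geq 3(d + 1). \qedhere
\]
\end{proof}

\begin{nota}
By Theorem~\ref{closure}, the leaves of symmetry are closed whenever
$\rho(M) \leq 1$. This includes all contractible homogeneous spaces and
all compact ones with non-zero Euler characteristic. They are also
closed if $M$ is simply connected and $\dim M \leq 5$, and if the
connected isotropy group of some transitive group of isometries fixes
at most a line in $T_pM$. Observe also that a leaf is never dense in
$M$, unless it is all of $M$. Indeed, if $\bar L = M$, then $M$ is
symmetric.
\end{nota}

\begin{nota}
Homogeneity is needed for the closure of a leaf to be totally geodesic.
Let $\Lambda$ be a lattice of the $(x, y)$-plane such that the $x$-axis
is dense in $\bbr^2/\Lambda$, and consider the metric
$dt^2 + dx^2 + e^{2t}dy^2$ on $\bbr \times \bbr^2/\Lambda$. The
universal cover is the product of a line and the hyperbolic plane, and
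the Killing fields which descend to the quotient are spanned by
$\partial_x$ and $\partial_y$. The transvections, at any point, are the
multiples of $\partial_x$. So, the closures of the leaves of symmetry
are the tori $t = \text{constant}$, which are not totally geodesic.
\end{nota}

\end{document}
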